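\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\les}{\lesssim}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Spectral multipliers of the discrete Laplacian]{The critical smoothness for spectral multipliers of the discrete Laplacian on Besov and Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
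Let $\Delta$ be the discrete Laplacian on $\ZZ^d$. We ask for which $(s,r)$ the condition $\sup_{t>0}\|\eta F(t\cdot)\|_{W^s_r}<\infty$ makes $F(\sqrt\Delta)$ bounded on $\dot B^\alpha_{p,q}(\ZZ^d)$ or $\dot F^\alpha_{p,q}(\ZZ^d)$. On $\ZZ$ we give a necessary and sufficient condition for all $\alpha,p,q$ and all $1<r\le\infty$. This removes the restriction $r>4$ from a theorem of Bui and Duong and lowers its smoothness index to the optimal one. We also find the critical index on $\ZZ^2$ for all parameters, and on $\ZZ^d$, $d\ge3$, in a range that includes all Hardy spaces. No assumption is made on the support of $F$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the statement of main results}

The discrete Laplacian on $\ZZ^d$,
\[
\Delta f(n)=\sum_{i=1}^d\big(2f(n)-f(n+e_i)-f(n-e_i)\big),
\]
is the Fourier multiplier with symbol $\Omega(\theta)=\sum_i(2-2\cos\theta_i)$ on $\TT^d=[-\pi,\pi)^d$. Fix $0\le\psi\in C_c^\infty((1/2,2))$ with $\psi=1$ near $1$ and $\sum_{k\in\ZZ}\psi(2^k\lambda)=1$ for $\lambda>0$. Put $P_k=\psi(2^k\sqrt\Delta)$ and
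\[
\|f\|_{\dot B^\alpha_{p,q}}=\Big(\sum_k\|2^{-k\alpha}P_kf\|_p^q\Big)^{1/q},\qquad
\|f\|_{\dot F^\alpha_{p,q}}=\Big\|\Big(\sum_k|2^{-k\alpha}P_kf|^q\Big)^{1/q}\Big\|_p .
\]
Here $\alpha\in\RR$ and $0<p,q\le\infty$, with $p<\infty$ in the second case. For $d=1$ these are the spaces of Bui and Duong \cite{BD}, who identified them with the classical ones. The space $\dot F^0_{p,2}$ is $\ell^p$ if $1<p<\infty$ and the Hardy space $H^p$ if $p\le1$; see \cite{BD} and \cite[Section 2]{BBC}.

Let $X$ be one of these spaces, and set
\[
\gamma=\Big|\frac1p-\frac12\Big|\ \text{ if }X=\dot B^\alpha_{p,q},\qquad
\gamma=\max\Big\{\Big|\frac1p-\frac12\Big|,\Big|\frac1q-\frac12\Big|\Big\}\ \text{ if }X=\dot F^\alpha_{p,q}.
\]
If $\gamma=0$, every bounded function of $\Delta$ is bounded on $X$, so we assume $\gamma>0$. Let $\|G\|_{W^s_r}=\|(1-\partial^2)^{s/2}G\|_{L^r(\RR)}$, and fix a nonzero $\eta\in C_c^\infty((0,\infty))$. For $s>0$ and $1<r\le\infty$ we study the estimate
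\begin{equation}\label{H}
\|F(\sqrt\Delta)f\|_X\le C\,\cN_{s,r}(F)\|f\|_X,\qquad
\cN_{s,r}(F)=\|F\|_\infty+\sup_{t>0}\|\eta F(t\cdot)\|_{W^s_r}.
\end{equation}
It is required for all bounded Borel $F$, and all $f$ such that $\hat f$ is smooth and vanishes near $0$.

The multiplier theorem \cite[Theorem 5.1]{BD} gives \eqref{H} for
\begin{equation}\label{old}
d=1,\qquad p,q<\infty,\qquad r>4,\qquad s>\frac1{\min\{1,p,q\}}-\frac12 .
\end{equation}
(The supremum there is printed over $t\ge1/2$. We read it as $t>0$, which is what the proof uses.) On $\ZZ^d$, Alexopoulos \cite{A} treated H\"older conditions of order $s>d/2$. Joint multipliers and Hardy spaces were studied in \cite{BD2}, and sharp bounds for imaginary powers were found in \cite{BBC}. The closest result with $r=2$ is due to Chen, Ouhabaz, Sikora and Yan \cite[Theorem 5.5]{COSY2}. They obtain the index $d\gamma$ on $\ell^p$ for $\gamma>1/(d+1)$, provided that the multiplier is supported in the part $[0,2]$ of the spectrum $[0,4d]$ of $\Delta$. Euclidean counterparts are Park's theorem for general multipliers on Triebel--Lizorkin spaces \cite{P}, and the theorem of Carbery, Gasper and Trebels for radial multipliers on $\RR^2$ \cite{CGT}. These works leave two questions:
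\begin{itemize}
\item which pairs $(s,r)$ are admissible on $\ZZ$, and in particular whether $r>4$ is needed;
\item whether the Euclidean index survives on the whole spectrum, where $\Omega$ has critical points and level sets with vanishing curvature.
\end{itemize}

Our answers are expressed through
\[
s_c=\max\Big\{\frac1r,\ d\gamma,\ d\gamma+\frac1r-\frac12\Big\}.
\]

\medskip
\noindent(1) \textit{The complete answer on $\ZZ$.}

\begin{theorem}\label{thmZ}
Let $d=1$, $\gamma>0$ and $1<r\le\infty$. Then \eqref{H} holds if and only if $s>s_c$.
\end{theorem}

Thus $r>4$ in \eqref{old} can be replaced by $r\ge2$, and by no smaller value. The index for Besov spaces does not depend on $q$. If $1<p,q<\infty$ and $r>2$, fewer than $1/2$ derivatives are needed.

\medskip
\noindent(2) \textit{Sufficient conditions in every dimension.} Put
\[
\gamma_1=\tfrac12,\quad \gamma_2=\gamma_3=\tfrac14,\quad \gamma_d=\tfrac1d\ \ (d\ge4),\qquad
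\sigma(\gamma,r)=d\gamma+\Big(\frac1r-\frac12\min\Big\{1,\frac{\gamma}{\gamma_d}\Big\}\Big)_+ .
\]

\begin{theorem}\label{thmS}
Let $d\ge1$, $\gamma>0$ and $1<r\le\infty$. Then \eqref{H} holds for $s>\sigma(\gamma,r)$. In particular, it holds for all $s>s_c$ if
\begin{equation}\label{range}
d\le2\qquad\text{or}\qquad \gamma\ge\gamma_d\min\{1,2/r\}.
\end{equation}
\end{theorem}

The second assertion follows from the first, because $\sigma(\gamma,r)=s_c$ under \eqref{range}. The usual route to such a theorem is a Stein--Tomas estimate. On the lattice, Knapp examples confine that route to $\gamma\ge3/(2d+4)$ when $d\ge3$; see Taira \cite{T} and Y.~Chen \cite{Ch}. Theorem \ref{thmS} goes beyond this range for $d=3$ and for all $d\ge5$.

\medskip
\noindent(3) \textit{Necessary conditions in every dimension.}

\begin{theorem}\label{thmN}
Let $d\ge1$, $\gamma>0$ and $1<r\le\infty$. If \eqref{H} holds, then $s>1/r$, $s>d\gamma$ and $s\ge d\gamma+1/r-1/2$. The last inequality is strict if $1/r<\gamma+1/2$.
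\end{theorem}

So $s_c$ is the critical index throughout \eqref{range}. The value $s=s_c$ itself is excluded whenever $d=1$, or $r\ge2$, or $\gamma\ge1/2$, or $d\gamma\le1/2$. In particular, Theorem \ref{thmZ} follows from Theorems \ref{thmS} and \ref{thmN}.

We do not decide the remaining endpoint cases, nor the critical index outside \eqref{range}. Showing that it always equals $s_c$ would prove the Bochner--Riesz conjecture in all dimensions (Remark \ref{remBR}). For $d\ge4$ and multipliers supported in $[0,2]$, the range of $p$ in \cite{COSY2} remains slightly larger than ours.

\medskip
Section 2 contains the estimates at one frequency scale, which are the core of the paper. In Section 3 we sum over the scales and prove Theorem \ref{thmS}. Theorem \ref{thmN} is proved in Section 4, and Section 5 gives applications.

We write $A\les B$ if $A\le CB$ with $C$ independent of the functions and scales involved, and $A\sim B$ if $A\les B\les A$. The number $\eps>0$ is arbitrarily small, and in decay estimates $N$ is arbitrarily large. Constants may depend on both.

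\section{Kernel estimates and the functional calculus of $\Delta$ at one scale}

The following notation is used below.
\begin{itemize}
\item The exponent $u$ is given by $1/u=1/2+\gamma$.
\item $m(D)$ is the Fourier multiplier with symbol $m$, on $\ZZ^d$ or $\RR^d$, and $\check m$ is its kernel. Its norm on $L^u(\RR^d)$ is $\|m\|_{M_u}$.
\item $\cB_T$ is the set of bounded functions on $\RR$ whose Fourier transform is supported in $[-T,T]$. They obey Bernstein's inequality
$\|G^{(j)}\|_{r_2}\les T^{j+1/r_1-1/r_2}\|G\|_{r_1}$ for $1\le r_1\le r_2\le\infty$.
\item $\beta$ denotes a function in $C_c^\infty((0,\infty))$.
\end{itemize}

The goal of this section is the following estimate.

\begin{proposition}\label{prop1}
Let $0<\gamma\le1/2$ and $1<r\le\infty$. For $k\in\ZZ$, $T\ge2$ and $G\in\cB_T$,
\[
\|(\beta G)(4^k\Delta)\|_{u\to u}\les T^{\sigma(\gamma,r)+\eps}\|G\|_r .
\]
\end{proposition}

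The main case is
\begin{equation}\label{key}
\|(\beta G)(4^k\Delta)\|_{u\to u}\les T^{d\gamma+\eps}\|G\|_2,\qquad \gamma_d\le\gamma\le\tfrac12 .
\end{equation}
The symbol $(\beta G)(4^k\Omega)$ vanishes for $k$ below a constant. It is supported where $|\theta|\les2^{-k}$, and its derivatives of order $j$ are $O((2^kT)^j\|G\|_\infty)$. Hence its kernel $K$, and the vector $\nabla K$ of first differences of $K$, satisfy
\begin{equation}\label{crude}
|K(n)|+2^k|\nabla K(n)|\les\|G\|_\infty\,2^{-kd}\Big(1+\frac{|n|}{2^kT}\Big)^{-N}.
\end{equation}
In particular, $\beta(4^k\Delta)$ is bounded on $\ell^1$. So, when $k$ is at most a fixed constant, \eqref{key} follows from
\begin{equation}\label{key0}
\|G(\Delta)\|_{u\to u}\les T^{d\gamma+\eps}\|G\|_2,\qquad G\in\cB_T,\ T\ge2 .
\end{equation}
We therefore only have to prove \eqref{key0}, and \eqref{key} for large $k$.

\subsection{Dispersive estimates}
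The next lemma is the localization argument of Fefferman and Stein \cite{F}. A \emph{box} is the image of $\ZZ^d\cap\prod_i[-L_i,L_i]$ under an element of $GL_d(\ZZ)$.

\begin{lemma}\label{loc}
Let $0<\gamma\le1/2$, let $Sf=K*f$, and let $\Pi$ be a box. Then
\[
\|S\|_{u\to u}\les|\Pi|^\gamma\|S\|_{u\to2}+\|K\|_{\ell^1(\Pi^c)}.
\]
\end{lemma}
\begin{proof}
Tile $\ZZ^d$ by translates $\Pi_\nu$ of $\Pi$. Then
\[
|Sf|\le\sum_\nu1_{\Pi_\nu+\Pi}\,|S(f1_{\Pi_\nu})|+(|K|1_{\Pi^c})*|f| .
\]
The sets $\Pi_\nu+\Pi$ have bounded overlap and cardinality $O(|\Pi|)$. Apply H\"older's inequality on each of them.
\end{proof}

That dispersive estimates lead to multiplier theorems is shown in \cite{COSY1}. On the lattice, dispersion is weak near $\theta_i=\pm\pi/2$. The point of the next proof is that waves with such frequencies also stay in a thin box, and this more than compensates for the loss.

\begin{lemma}\label{disp}
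The inequality in \eqref{key} holds if $d\ge2$ and $1/d\le\gamma\le1/2$.
\end{lemma}
\begin{proof}
Let $\|G\|_2=1$. The Fourier transform $g$ of $|G|^2$ is supported in $[-2T,2T]$, and $|g|\le1$. For real $a$ and $S=G(4^k\Delta)a(D)$ we have
\begin{equation}\label{TT}
S^*S=\frac1{2\pi}\int_{-2T}^{2T}g(t)\,e^{it4^k\Delta}a^2(D)\,dt .
\end{equation}

\noindent\textbf{Step 1: large $k$.} Let $a$ be a product of one-dimensional bumps of width $\sim2^{-k}$, equal to $1$ on the support of $\beta(4^k\Omega)$. Van der Corput's lemma gives
$\|e^{it4^k\Delta}a^2(D)\|_{1\to\infty}\les2^{-kd}(1+|t|)^{-d/2}$.
Interpolating with the $\ell^2$ bound and using \eqref{TT}, we get
\[
\|(\beta G)(4^k\Delta)\|^2_{u\to2}\les2^{-2kd\gamma}\int_{-2T}^{2T}(1+|t|)^{-d\gamma}dt\les2^{-2kd\gamma}\log T .
\]
Now apply Lemma \ref{loc} with a cube of side $2^kT^{1+\eps}$. The tail is $O(1)$ by \eqref{crude}.

\medskip
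\noindent\textbf{Step 2: a partition of the circle.} Decompose $\TT$ dyadically according to the distance from $\pm\pi/2$, down to distance $\sim T^{-1/3}$. This gives a smooth partition of unity with $O(\log T)$ real pieces. Each piece $a$ has a sign $\kappa=\pm1$ and a size $\mu\in[T^{-1/3},1]$, and $|a^{(j)}|\les\mu^{-j}$. There is one outer piece, with $\mu=\kappa=1$. Every other piece is supported in $|\theta-\kappa\pi/2|\le\mu/2$. On the support of $a$ we have $|\cos\theta|\sim\mu$, except for the two innermost pieces, which have $\mu\sim T^{-1/3}$.

Put $E_a(t,n)=\int_\TT e^{i(n\theta+t(2-2\cos\theta))}a(\theta)\,d\theta$. For $|t|\le2T$ and $R>0$ we claim that
\begin{gather}
|E_{a^2}(t,n)|\les(\mu|t|)^{-1/2},\qquad \int_{-R}^{R}|E_{a^2}(t',n)|\,dt'\les R^{1/2},\label{E1}\\
|E_a(t,n)|\les\Big(1+\frac{|n+2\kappa t|}{T\mu^2}\Big)^{-N}.\label{E2}
\end{gather}
The first bound is van der Corput's lemma; for the innermost pieces it follows instead from $|E_{a^2}|\les\mu\sim(\mu T)^{-1/2}$. For the outer piece the first bound holds for all $t$ and implies the second. For the other pieces $|\sin\theta|\sim1$ on the support. We can then take $2-2\cos\theta$ as the variable of integration, and Plancherel's theorem gives $\|E_{a^2}(\cdot,n)\|_{L^2(\RR)}\les1$. This implies the second bound.

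For the outer piece, \eqref{E2} is equivalent to the bound $(1+|n|/T)^{-N}$, which follows by integration by parts. For the other pieces, write the phase as $(n+2\kappa t)\theta+\varphi(\theta)$. Then $|\varphi'|=2|t||\sin\theta-\kappa|\les T\mu^2$, $|\varphi''|\les T\mu$ and $|\varphi^{(j)}|\les T$ for $j\ge3$. Since $T\mu^3\ge1$, the $j$-th derivative of $e^{i\varphi}a$ is $O((T\mu^2)^j)$. Integration by parts gives \eqref{E2}.

\medskip
\noindent\textbf{Step 3: proof of \eqref{key0}.} It suffices to bound each of the $O(\log^dT)$ operators $S=G(\Delta)a(D)$, where $a(\theta)=\prod_ia_i(\theta_i)$ and the piece $a_i$ has parameters $\kappa_i,\mu_i$. By symmetry, assume that $\mu_d$ is the smallest size. Put $\mathfrak m=\prod_{i<d}\mu_i$.

Use \eqref{TT} with $k=0$. The part $|t|\le1$ is bounded on $\ell^2$, hence from $\ell^u$ to $\ell^{u'}$. Let $U_R$ be the part $R\le|t|\le2R$, where $R\ge1$. Apply the first bound of \eqref{E1} in the variables $i<d$ and the second in the last variable. This gives
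\[
\|U_R\|_{1\to\infty}\les\mathfrak m^{-1/2}R^{1-d/2},\qquad\text{while}\qquad\|U_R\|_{2\to2}\les R .
\]
Hence $\|U_R\|_{u\to u'}\les\mathfrak m^{-\gamma}R^{1-d\gamma}\le\mathfrak m^{-\gamma}$. Summing over dyadic $R$, we obtain
\[
\|S\|_{u\to2}\les\mathfrak m^{-\gamma/2}(\log T)^{1/2}.
\]

The kernel of $S$ is $K(n)=c\int_{-T}^T\hat G(t)\prod_iE_{a_i}(t,n_i)\,dt$. Set
\[
\varrho(n)=\max\Big\{\frac{|n_d|}T,\ \max_{i<d}\frac{|n_i-\kappa_i\kappa_dn_d|}{T\mu_i^2}\Big\}.
\]
We have $n_i-\kappa_i\kappa_dn_d=(n_i+2\kappa_it)-\kappa_i\kappa_d(n_d+2\kappa_dt)$ and $\mu_d\le\mu_i$. So \eqref{E2} yields $|K(n)|\les T^{1/2}(1+\varrho(n))^{-N}$. The box $\Pi=\{\varrho\le T^\eps\}$ satisfies $|\Pi|\les T^{d+d\eps}\mathfrak m^2$ and $\|K\|_{\ell^1(\Pi^c)}\les1$. By Lemma \ref{loc},
\[
\|S\|_{u\to u}\les T^{d\gamma(1+\eps)}\mathfrak m^{3\gamma/2}(\log T)^{1/2}+1 .
\]
Since $\mathfrak m\le1$, this proves \eqref{key0}.
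\end{proof}

\subsection{Dimensions one, two and three}
We first work on $\RR^d$, $d\le3$. Let $\chi\in C_c^\infty(\RR^d)$ and let $\phi\in C^\infty(\RR^d)$ be real. Consider two conditions.
\begin{enumerate}
\item[(A1)] On $\supp\chi$ we have $\nabla\phi\ne0$ and, if $d=2$, the level curves of $\phi$ have nonzero curvature.
\item[(A2)] Let $d\ge2$, $\xi_*\in\RR^d$ and $\lambda,\lambda'\in\RR$. On any plane parallel to two coordinate axes, the system $\phi(\xi)=\lambda$, $\phi(\xi_*-\xi)=\lambda'$ has at most four solutions $\xi\in\supp\chi$ at which its Jacobian in these two variables is nonzero.
\end{enumerate}
Condition (A2) is void for $d=1$. For $d=2$ the next lemma is a variant of \cite{CGT}. For $d=3$ it assumes no curvature at all.

\begin{lemma}\label{L4}
Let $d\le3$ and $\gamma=\gamma_d$, and assume {\rm(A1)} and {\rm(A2)}. For $T\ge2$ and $G\in\cB_T$,
\[
\|\chi\,G(\phi)\|_{M_u}\le CT^{d\gamma+\eps}\|G\|_2 .
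\]
The constant depends only on $\eps$, $\chi$, lower bounds in {\rm(A1)}, and upper bounds for the derivatives of $\phi$ near $\supp\chi$.
\end{lemma}
\begin{proof}
Let $\|G\|_2=1$ and $m=\chi G(\phi)$, so that $\|m\|_\infty\les T^{1/2}$. After a finite partition of $\chi$ and a permutation of coordinates, we may work in a small ball on which $|\partial_d\phi|\sim1$. Then $\|m\|_2\les1$. If $d=1$, also $\|m'\|_2\les T$, and
$\|\check m\|_1\les\|m\|_2^{1/2}\|m'\|_2^{1/2}\les T^{1/2}$.

Let $d=2$ or $3$. By duality it suffices to estimate $m(D)$ on $L^4$. Put
\[
w=(\partial_1\phi,\dots,\partial_{d-1}\phi)/\partial_d\phi .
\]
If $d=2$, (A1) allows us to assume that $(\phi,w)$ are coordinates on our ball.

\medskip
\noindent\textbf{Step 1: decomposition by direction.} We use the broad--narrow argument of Bourgain and Guth \cite{BG}. Let $H$ be a large integer depending on $\eps$, and let $\rho_0=H^{-h}\in[T^{-1/2},HT^{-1/2})$ with $h$ an integer. Consider the cubes $\tau=\rho(\nu+[0,1)^{d-1})$, where $\nu\in\ZZ^{d-1}$ and $\rho\in\{1,H^{-1},\dots,\rho_0\}$. Choose $0\le\zeta\in C_c^\infty((-1,1)^{d-1})$ with $\sum_\nu\zeta(\cdot-\nu)=1$, and set
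\[
m_\tau=m\sum_{\nu:\ \rho_0\nu\in\tau}\zeta(w/\rho_0-\nu).
\]
Then $w\in3\tau$ on $\supp m_\tau$. Each $m_\tau$ with $\rho>\rho_0$ is the sum of the pieces belonging to the children of $\tau$, and $m$ is the sum of $O(1)$ pieces with $\rho=1$.

Call two cubes $\tau,\tau'$ of side $\rho$ \emph{related} in either of two cases: they have the same parent and their $\ell^\infty$-distance is at least $3\rho$; or $\tau=\tau'$ and $\rho=\rho_0$. At a given point, let $M_l$ be the maximum of $|m_\tau(D)f|$ over cubes of side $H^{-l}$. Let $\mathcal R$ be the maximum of $|m_\tau(D)f\cdot m_{\tau'}(D)f|^{1/2}$ over related pairs. Among the children of a cube, all but $7^{d-1}$ are related to the one giving the largest value. Hence
\[
M_l\le7^{d-1}M_{l+1}+H^{d-1}\mathcal R\quad(l<h),\qquad M_h\le\mathcal R .
\]
For $H$ large, this gives $|m(D)f|\les7^{(d-1)h}\mathcal R\les T^\eps\mathcal R$. It is therefore enough to prove, for each side $\rho$, that
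\begin{equation}\label{goal}
\sum_{\tau,\tau'\text{ related}}\|m_\tau(D)f\cdot m_{\tau'}(D)f\|_2^2\les T^{d+d\eps}\|f\|_4^4 .
\end{equation}

\noindent\textbf{Step 2: a bilinear estimate.} We claim that for related cubes
\begin{equation}\label{bil}
\|m_\tau(D)f_1\cdot m_{\tau'}(D)f_2\|_2^2\les\rho^{1-d}\|f_1\|_2^2\|f_2\|_2^2 .
\end{equation}
By Plancherel's theorem and the Cauchy--Schwarz inequality, it suffices to show that
\[
I=\int|m_\tau(\xi)|^2|m_{\tau'}(\xi_*-\xi)|^2d\xi\les\rho^{1-d}\qquad\text{for all }\xi_*.
\]
If $\tau\ne\tau'$, there is an index $i<d$ such that $|w_i(\xi)-w_i(\xi_*-\xi)|\ge\rho$ on the support of the integrand. There the map $(\xi_i,\xi_d)\mapsto(\phi(\xi),\phi(\xi_*-\xi))$ has Jacobian of modulus $\gtrsim\rho$. By (A2) and the area formula, $I\les\rho^{-1}\|G\|_2^4\le\rho^{1-d}$.

If $\tau=\tau'$, then $I\les T\|m_\tau\|_2^2\sim\rho^{-2}\|m_\tau\|_2^2$. For $d=3$ we use $\|m_\tau\|_2\les1$. For $d=2$, integration in the coordinates $(\phi,w)$ gives $\|m_\tau\|_2^2\les\rho$. This proves \eqref{bil}.

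\medskip
\noindent\textbf{Step 3: localization.} Let $w_\tau$ be the centre of $\tau$, and put $V_i=\partial_i-w_{\tau,i}\partial_d$ for $i<d$. On $\supp m_\tau$ we have $|V_i\phi|\les\rho$. Also $\|G^{(j)}\|_\infty\les T^{j+1/2}$ and $\rho_0^{-1}\le T^{1/2}\le\rho T$. By the chain rule, $|V^a\partial_d^jm_\tau|\les T^{1/2}(\rho T)^{|a|}T^j$. Writing $x=(x',x_d)$, we get
\[
|\check m_\tau(x)|\les T^{1/2}\Big(1+\frac{|x'-x_dw_\tau|}{\rho T}+\frac{|x_d|}T\Big)^{-N}.
\]
Let $z_\tau=\tilde\chi\,\tilde\zeta((w-w_\tau)/\rho)$, with fixed cutoffs $\tilde\chi,\tilde\zeta$ such that $z_\tau=1$ on $\supp m_\tau$. For fixed $\rho$ the $z_\tau$ have bounded overlap, and $|\check z_\tau(x)|\les(1+T^{-1/2}|x|)^{-N}$. Put
\[
U_\tau=\{|x_d|\le T^{1+\eps},\ |x'-x_dw_\tau|_\infty\le\rho T^{1+\eps}\},\qquad B_0=[-T^{1/2+\eps},T^{1/2+\eps}]^d .
\]
Let $S_\tau$ and $Z_\tau$ be the convolutions with $\check m_\tau1_{U_\tau}$ and $\check z_\tau1_{B_0}$.

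The discarded tails are $O(T^{-N})$ in $L^1\cap L^\infty$, while the norms of all kernels and the number of cubes are $O(T^C)$. By Young's inequality we may thus replace $m_\tau(D)$ by $S_\tau Z_\tau$ in \eqref{goal}. For the same reason \eqref{bil} holds for $S_\tau,S_{\tau'}$, and $\sum_\tau\|Z_\tau f_1\|_2^2\les\|f_1\|_2^2$.

For related cubes, $U_{\tau'}$ and $B_0$ lie in $CU_\tau$. Tile $\RR^d$ by translates $U$ of $U_\tau$, and also by translates $B$ of $B_0$. By \eqref{bil} and the Cauchy--Schwarz inequality,
\begin{align*}
\|S_\tau Z_\tau f\cdot S_{\tau'}Z_{\tau'}f\|_2^2
&\les\rho^{1-d}\sum_U\|Z_\tau f\|^2_{L^2(CU)}\|Z_{\tau'}f\|^2_{L^2(CU)}\\
&\les\rho^{1-d}\frac{|U_\tau|}{|B_0|}\sum_B\big(\|Z_\tau f\|^4_{L^2(B)}+\|Z_{\tau'}f\|^4_{L^2(B)}\big).
\end{align*}
Each cube is related to $O(1)$ cubes, and
\[
\sum_\tau\|Z_\tau f\|^4_{L^2(B)}\le\Big(\sum_\tau\|Z_\tau(f1_{3B})\|_2^2\Big)^2\les|B_0|\,\|f\|^4_{L^4(3B)} .
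\]
Since $\rho^{1-d}|U_\tau|\sim T^{d+d\eps}$, we obtain \eqref{goal}.
\end{proof}

\begin{lemma}\label{low}
The estimate \eqref{key} holds if $d\le3$ and $\gamma=\gamma_d$.
\end{lemma}
\begin{proof}
If a smooth symbol is supported in a ball of radius $1$, its multiplier norm on $\ell^u(\ZZ^d)$ is at most a constant times its $M_u$ norm \cite{J}. The latter is invariant under affine changes of variables. By compactness, \eqref{key0} follows once we bound the product of $G(\Omega)$ with some cutoff equal to $1$ near an arbitrary point $\theta_0$.

We shall split this product into $O(\log^2T)$ pieces. In coordinates $\theta=\theta_0+A\xi$, with $A$ scalar if $d=3$, each piece will have the form
\[
\chi(\xi)\,G(c+b\phi(\xi)),\qquad c+b\phi(\xi)=\Omega(\theta_0+A\xi),\qquad0<|b|\les1 .
\]
Here $\chi$ comes from a fixed finite set, and $\phi$ has uniformly bounded derivatives near $\supp\chi$. The function $G_b=G(c+b\,\cdot)$ lies in $\cB_{|b|T}$, and
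\[
(|b|T)^{1/2}\|G_b\|_2=T^{1/2}\|G\|_2 .
\]
If $|b|T\les1$, all derivatives of the piece are $O(T^{1/2}\|G\|_2)$ by Bernstein's inequality. If $|b|T\ge2$ and (A1), (A2) hold uniformly, Lemma \ref{L4} applies. As $d\gamma_d\ge1/2$, the $M_u$ norm of the piece is $O(T^{d\gamma+\eps}\|G\|_2)$ in both cases.

Condition (A2) always holds. Indeed, in the four unknowns $\cos\theta_i,\sin\theta_i,\cos\theta_j,\sin\theta_j$, the equations $\Omega(\theta)=\lambda$ and $\Omega(\theta_*-\theta)=\lambda'$ are linear. Together with the two relations $\cos^2+\sin^2=1$ they have at most four nondegenerate solutions, by B\'ezout's theorem. It remains to construct the pieces and to check (A1). When $d=2$ we use
\[
\Omega=4-4\cos x\cos y,\qquad x=(\theta_1+\theta_2)/2,\quad y=(\theta_1-\theta_2)/2 .
\]
In Cases 1 and 2 we assume that $d\ne2$ or $\Omega(\theta_0)\ne4$.

\medskip
\noindent\textbf{Case 1: $\nabla\Omega(\theta_0)\ne0$.} One piece suffices. For $d=2$ the level curves are those of $\log|\cos x|+\log|\cos y|$. This function has a negative definite Hessian, so the curvature is nonzero.

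\medskip
\noindent\textbf{Case 2: $\nabla\Omega(\theta_0)=0$.} Decompose a small neighbourhood of $\theta_0$ into dyadic annuli $|\theta-\theta_0|\sim a\ge T^{-1/2}$ and a central ball of radius $a\les T^{-1/2}$. Take $b=a^2$ and
\[
\phi_a(\xi)=a^{-2}\big(\Omega(\theta_0+a\xi)-\Omega(\theta_0)\big).
\]
The central ball has $bT\les1$. As $a\to0$, $\phi_a$ tends to $\sum\pm\xi_i^2$ in $C^\infty_{\rm loc}$, with equal signs if $d=2$. The limit satisfies (A1) on every annulus. So $\phi_a$ satisfies it uniformly for small $a$. The choice $\theta_0=0$, $a=2^{-k}$ also proves \eqref{key} for large $k$.

\medskip
\noindent\textbf{Case 3: $d=2$ and $\Omega(\theta_0)=4$.} We rescale the two variables separately, as is done for hyperbolic Bochner--Riesz means \cite{C}. After a translation, and possibly an exchange of $x$ and $y$, there are two possibilities.

Suppose first that $\Omega=4\pm4\sin x\cos y$ near $(0,y_0)$, with $\cos y_0\ne0$. Decompose into dyadic strips $|x|\sim a\ge1/T$ and a central strip of width $a\les1/T$. Take $b=\pm4a$ and $\phi=a^{-1}\sin(a\xi_1)\cos(y_0+\xi_2)$.

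Otherwise $\Omega=4\pm4\sin x\sin y$ near $(0,0)$. Decompose both variables in this way, with sizes $a$ and $a'$. Take $b=\pm4aa'$ and $\phi=(aa')^{-1}\sin(a\xi_1)\sin(a'\xi_2)$.

Every piece that involves a central strip has $|b|T\les1$. As $a,a'\to0$, the phases tend in $C^\infty_{\rm loc}$ to $\xi_1\cos(y_0+\xi_2)$ and $\xi_1\xi_2$ respectively. On the supports of the remaining pieces, the logarithm of the modulus of the limit has nonzero gradient and negative definite Hessian. Hence (A1) holds uniformly if the neighbourhood of $\theta_0$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Lemmas \ref{disp} and \ref{low} give \eqref{key}; for $d=2,3$ we interpolate between $\gamma=1/4$ and $\gamma=1/2$. Put $1/r_0=\frac12\min\{1,\gamma/\gamma_d\}$. We claim that
\begin{equation}\label{r0}
\|(\beta G)(4^k\Delta)\|_{u\to u}\les T^{d\gamma+\eps}\|G\|_{r_0}.
\end{equation}
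For $\gamma\ge\gamma_d$ this is \eqref{key}. For $\gamma<\gamma_d$, take $\varphi$ with $\hat\varphi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and let $\varphi_T=T\varphi(T\cdot)$. The bilinear map
\[
(G,f)\mapsto\big(\beta\,(G*\varphi_T)\big)(4^k\Delta)f
\]
is uniformly bounded from $L^\infty\times\ell^2$ to $\ell^2$. Bilinear Riesz--Thorin interpolation with the case $\gamma=\gamma_d$ of \eqref{key} gives \eqref{r0}.

For $r\le r_0$ the proposition now follows from Bernstein's inequality. For $r>r_0$, choose a Schwartz function $\zeta\in\cB_1$ with no zeros on $\supp\beta$. Apply \eqref{r0} to $\beta/\zeta$ and $\zeta G\in\cB_{2T}$, and use $\|\zeta G\|_{r_0}\les\|G\|_r$.
\end{proof}

\begin{remark}
The condition $r>4$ in \cite{BD} comes from the bound $\|F(\sqrt\Delta)\|_{1\to2}\les\|F\|_{L^r(0,2)}$ on $\ZZ$. It is asked in \cite[Remark 2.10]{BD} whether this holds for some $r\in[2,4]$. It does not. The square of the left side is $c\int_0^2|F|^2(4-\lambda^2)^{-1/2}d\lambda$, which is infinite for the $L^4$ function $(2-\lambda)^{-1/4}|\log(2-\lambda)|^{-1/2}1_{(3/2,2)}$. The rescaling in Case 2 above is what avoids this obstruction.
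\end{remark}

\section{Spectral multipliers on Besov and Triebel--Lizorkin spaces}

In this section $k$ ranges over the integers above a fixed constant. We put $\omega_k(n)=2^{-kd}(1+2^{-k}|n|)^{-d-1}$. The Hardy--Littlewood maximal operator is $\cM$, and $\cM_Qf=(\cM|f|^Q)^{1/Q}$.

\subsection{Vector-valued estimates}
Passing from one scale to all scales costs only a logarithm. The idea, and the use of the sharp function, are due to Seeger \cite{Se}.

\begin{lemma}\label{log}
Let $1<P<\infty$, $1\le Q\le\infty$ and $B\ge2$. Suppose that $|K_k|+2^k|\nabla K_k|\le B\omega_k$, and that convolution with $K_k$ has norm at most $1$ on $\ell^P$ and on $\ell^Q$. Then
\[
\|(K_k*f_k)_k\|_{\ell^P(\ell^Q)}\les\log B\;\|(f_k)_k\|_{\ell^P(\ell^Q)} .
\]
\end{lemma}
\begin{proof}
The case $P=Q$ is trivial, so by duality we may assume $Q<P$. We may also assume that only finitely many $f_k$ are nonzero. Let
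\[
\mathbf f=\Big(\sum_k|f_k|^Q\Big)^{1/Q},\qquad g=\Big(\sum_k|K_k*f_k|^Q\Big)^{1/Q},\qquad g_*=\sup_k|K_k*f_k|,
\]
and let $L=\lceil\log_2B\rceil$. Fix a point $x$ and a cube $R\ni x$ of side $\sim2^l$. Put $c_R=(\sum_{k>l+L}|K_k*f_k(x)|^Q)^{1/Q}$. For $y\in R$,
\begin{align*}
|g(y)-c_R|\le{}&\Big(\sum_{k<l-L}|K_k*(f_k1_{3R})(y)|^Q\Big)^{1/Q}+\sum_{k<l-L}|K_k*(f_k1_{(3R)^c})(y)|\\
&+(2L+1)g_*(y)+\sum_{k>l+L}|K_k*f_k(y)-K_k*f_k(x)| .
\end{align*}
By the $\ell^Q$ bound, the average over $R$ of the first term is $\les\cM_Q\mathbf f(x)$. By the pointwise kernel bounds, the summands in the second and fourth terms are $\les B2^{-|k-l|}\cM\mathbf f(x)$. So the sharp function of $g$ satisfies
\[
g^\sharp\les\cM_Q\mathbf f+L\,\cM g_* .
\]
Moreover $\|g_*\|_P^P\le\sum_k\|f_k\|_P^P\le\|\mathbf f\|_P^P$. The Fefferman--Stein inequality $\|g\|_P\les\|g^\sharp\|_P$ for $g\in\ell^P$ \cite{FS} finishes the proof.
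\end{proof}

\begin{proposition}\label{prop2}
Let $0<p<\infty$, $0<q\le\infty$ and $\gamma=\max\{|1/p-1/2|,|1/q-1/2|\}>0$. Let $T\ge2$ and $G_k\in\cB_T$ with $\|G_k\|_r\le1$. If $\hat f_k$ is supported in $|\theta|\le\pi2^{-k}$, then
\[
\big\|\big((\beta G_k)(4^k\Delta)f_k\big)_k\big\|_{\ell^p(\ell^q)}\les T^{\sigma(\gamma,r)+\eps}\|(f_k)_k\|_{\ell^p(\ell^q)} .
\]
\end{proposition}
\begin{proof}
Let $K_k$ be the kernels, and put $A=T^{\sigma(\min\{\gamma,1/2\},r)+\eps}$. Since $\gamma_d\ge1/(2d)$, we always have $\sigma\ge1/r$. Hence $\|G_k\|_\infty\les A$, and \eqref{crude} gives $|K_k|+2^k|\nabla K_k|\les AT^{d+1}\omega_k$.

If $\gamma<1/2$, then $p,q\in[u,u']$. By Proposition \ref{prop1}, duality and interpolation, the norms on $\ell^p$ and $\ell^q$ are $O(A)$. Lemma \ref{log} gives the result.

Let $\gamma\ge1/2$. Then $\gamma+1/2=1/\min\{1,p,q\}$, and Proposition \ref{prop1} gives $\|K_k\|_1\les A$. Fix $0<v<\min\{1,p,q\}$ and set $Y_k=2^{-kd(1-v)}|K_k|^v$. By \eqref{crude}, $Y_k\les A^vT^{d+1}\omega_k$. Using H\"older's inequality on $|n|\le2^kT^{1+\eps}$ and \eqref{crude} elsewhere, we get
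\[
\|Y_k\|_1\les A':=A^vT^{(1+\eps)d(1-v)} .
\]

If $h\in\ell^1$ and $\hat h$ is supported in a set of measure $O(2^{-kd})$, then $\|h\|_\infty\les2^{-kd}\|h\|_1$. Combined with $\|h\|_1\le\|h\|_\infty^{1-v}\|h\|_v^v$, this gives
\[
\|h\|_1^v\les2^{-kd(1-v)}\|h\|_v^v .
\]
Applied to $h=K_k(\cdot)f_k(n-\cdot)$, it shows that $|K_k*f_k|^v\les Y_k*|f_k|^v$. Next, $K_k=K_k*\varphi_k$, where $\varphi_k$ is the kernel of $\tilde\beta(4^k\Delta)$ and $\tilde\beta\in C_c^\infty((0,\infty))$ equals $1$ on $\supp\beta$. The same inequality therefore gives $Y_k\les W_k:=Y_k*\omega_k$. Thus
\[
|K_k*f_k|^v\les W_k*|f_k|^v,\qquad\|W_k\|_1\les A',\qquad W_k+2^k|\nabla W_k|\les A'T^{d+1}\omega_k .
\]
The last bound uses $2^k|\nabla\omega_k|+\omega_k*\omega_k\les\omega_k$. Apply Lemma \ref{log} to $W_k$, with $P=p/v$ and $Q=q/v$. The resulting operator norm is at most a constant times
\[
(A'\log T)^{1/v}=AT^{(1+\eps)d(1/v-1)}(\log T)^{1/v}.
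\]
Finally, take $1/v$ close to $\gamma+1/2$, and note that $\sigma(1/2,r)+d(\gamma-1/2)=\sigma(\gamma,r)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmS}}
Take $\beta=1$ on $[1/4,4]$, and set $H_k(\lambda)=\beta(\lambda)F(2^{-k}\sqrt\lambda)$. We have $W^s_r\subset B^s_{r,\infty}(\RR)$, and this Besov space is stable under smooth cutoffs and smooth local changes of variable. Every compact subset of $(0,\infty)$ is covered by finitely many dilates of $\{\eta\ne0\}$. It follows that $\|H_k\|_{B^s_{r,\infty}}\les\cN_{s,r}(F)$. Hence
\[
H_k=\sum_{j\ge1}H_{k,j},\qquad H_{k,j}\in\cB_{2^j},\qquad\|H_{k,j}\|_r\les2^{-js}\cN_{s,r}(F).
\]
The series converges in $L^\infty$, because $s>\sigma(\gamma,r)\ge1/r$. Therefore
\[
P_kF(\sqrt\Delta)f=\sum_{j\ge1}(\beta H_{k,j})(4^k\Delta)P_kf .
\]
For $X=\dot F^\alpha_{p,q}$, apply Proposition \ref{prop2} with $T=2^j$ and $f_k=2^{-k\alpha}P_kf$. The $j$-th term contributes at most a constant times $2^{j(\sigma(\gamma,r)+\eps-s)}\cN_{s,r}(F)\|f\|_X$. For small $\eps$, the powers $\min\{1,p,q\}$ of these numbers are summable in $j$, and \eqref{H} follows.

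For $X=\dot B^\alpha_{p,q}$ we argue in the same way for each $k$ separately. If $p<\infty$ we use Proposition \ref{prop2} with $q=p$. If $p=\infty$ we use the $\ell^1$ bound for the kernel given by Proposition \ref{prop1}. \qed

\section{Necessary conditions}

Throughout this section we assume \eqref{H}. Let $J\subset(1/2,2)$ be an open interval containing $1$ on which $\psi=1$. Let $J_0$ be an open interval containing $1$, with closure in $J$. For $G\in C_c^\infty(J_0)$, put $[G]=\|G\|_\infty+\|G\|_{W^s_r}$, and let $K_G$ be the kernel of $G(|D|)$ on $\RR^d$.

\subsection{Reduction to Euclidean radial multipliers}
That a bound on $\dot F^\alpha_{p,q}$ forces an $L^q$ condition at a single scale was discovered by Christ and Seeger \cite{CS}. We need the following version. Tori carry their probability measures.

\begin{lemma}\label{red}
Let $v=p$; if $X=\dot F^\alpha_{p,q}$, we also allow $v=q$. Let $L$ be a positive integer, and let $h$ be a trigonometric polynomial on $\RR^d/L\ZZ^d$ with frequencies in $\{|\xi|\in J\}$. Then, uniformly in $L$, $h$ and $G\in C_c^\infty(J_0)$,
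\begin{equation}\label{per}
\|G(|D|)h\|_v\les[G]\,\|h\|_v .
\end{equation}
Moreover, with $1/u=1/2+\gamma$,
\begin{equation}\label{ker}
\|K_G\|_{L^u(\RR^d)}\les[G],\qquad\text{and}\qquad\|G(|\cdot|)\|_{M_u}\les[G]\ \text{ if }u\ge1 .
\end{equation}
\end{lemma}
\begin{proof}
Let $X=\dot F^\alpha_{p,q}$. Fix an integer $N\ge1$ and a nonzero $\Phi$ with $\hat\Phi\in C_c^\infty(\RR^d)$. For a large integer $M$ and a small $\delta>0$, put
\[
F=\sum_{l=1}^NG(2^{Ml}\cdot),\qquad h_l(n)=h(2^{-Ml}n),\qquad f(n)=\Phi(\delta n)\sum_{l=1}^N2^{Ml\alpha}h_l(n).
\]
Each $\eta F(t\cdot)$ involves $O(1)$ dilates of $G$, by factors $\sim1$. Multiplication by $\eta$ and such dilations are bounded on $W^s_r$. Hence $\cN_{s,r}(F)\les[G]$.

Note that $2^k\sqrt{\Omega(2^{-k}\xi)}\to|\xi|$ as $k\to\infty$. So, for $M$ large and then $\delta$ small, $2^{-k\alpha}P_kf$ equals $\Phi(\delta\cdot)h_l$ if $k=Ml$ with $1\le l\le N$, and vanishes otherwise. Put $g_l=G(2^{Ml}\sqrt\Delta)h_l$. Taylor expansion of the symbol at the finitely many frequencies of $h_l$ gives
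\[
2^{-Ml\alpha}P_{Ml}F(\sqrt\Delta)f(n)=\Phi(\delta n)g_l(n)+O\big(\delta(1+\delta|n|)^{-(d+1)/p}\big),
\]
with a constant independent of $\delta$ and $n$. The sequences $h_l$ and $g_l$ are periodic. Multiply \eqref{H} by $\delta^{d/p}$ and let $\delta\to0$. With $\mathbb E$ denoting the mean over a period, we get
\[
\mathbb E\Big(\sum_l|g_l|^q\Big)^{p/q}\les[G]^p\ \mathbb E\Big(\sum_l|h_l|^q\Big)^{p/q}.
\]

Now let $M\to\infty$. With $g=G(|D|)h$, we have $g_l(n)-g(2^{-Ml}n)\to0$ uniformly. The distribution of $(2^{-Ml}n)_{l\le N}$ tends to Haar measure on $(\RR^d/L\ZZ^d)^N$. This follows from Weyl's criterion: for fixed $\nu_1,\dots,\nu_N\in\ZZ^d$, not all zero, $L^{-1}\sum_l2^{-Ml}\nu_l\notin\ZZ^d$ when $M$ is large. Hence, on $(\RR^d/L\ZZ^d)^N$ and uniformly in $N$,
\[
\Big\|\Big(\frac1N\sum_l|g(x_l)|^q\Big)^{1/q}\Big\|_p\les[G]\,\Big\|\Big(\frac1N\sum_l|h(x_l)|^q\Big)^{1/q}\Big\|_p .
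\]
The case $N=1$ is \eqref{per} for $v=p$. Letting $N\to\infty$ gives \eqref{per} for $v=q$, by the law of large numbers and bounded convergence. If $q=\infty$, use instead that $\max_{l\le N}|g(x_l)|\to\|g\|_\infty$ almost surely. For Besov spaces only $N=1$ is needed, with suprema in place of means if $p=\infty$.

Apply \eqref{per} to the periodization of a function $h_0$ with $\hat h_0\in C_c^\infty(\{|\xi|\in J\})$, and let $L\to\infty$. We get $\|G(|D|)h_0\|_v\les[G]\|h_0\|_v$ on $\RR^d$. If $v\ge1$, a fixed frequency cutoff removes the restriction on $\hat h_0$, and duality gives the same bound on $L^{v'}$. One of the allowed exponents $v$ equals $u$ or $u'$. Taking $\hat h_0=1$ on $\{|\xi|\in J_0\}$ completes the proof of \eqref{ker}.
\end{proof}

\subsection{Proof of Theorem \ref{thmN}}
If \eqref{H} holds for some $s$, it holds for every larger $s$. So, to prove the first two strict inequalities, it is enough to rule out equality.

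We use the following case of the Brezis--Lieb lemma \cite{BL}. If $0<v<\infty$, $f\in L^v$, and $f_T$ is bounded in $L^v$ and tends to $0$ almost everywhere, then
\begin{equation}\label{BL}
\|f+f_T\|_v^v=\|f\|_v^v+\|f_T\|_v^v+o(1)\qquad(T\to\infty).
\end{equation}
Write $\Lambda^s=(1-\partial^2)^{s/2}$. Its kernel is smooth and rapidly decreasing away from $0$.

Fix an even $g\in C_c^\infty(\RR)$ with $0\le g\le1=g(0)$. For $r<\infty$ and $T\ge1$, let $g_T(\lambda)=T^{1/r-s}g(T\lambda)$. By Mikhlin's theorem,
\[
\|\Lambda^sg_T\|_r=\|(T^{-2}-\partial^2)^{s/2}g\|_r\les1 .
\]
Since $\|g_T\|_1\to0$, we have $\Lambda^sg_T(\lambda)\to0$ for $\lambda\ne0$. By \eqref{BL}, if $T_1,T_2,\dots$ increase fast enough, then
\begin{equation}\label{bub}
\Big\|\sum_{j=1}^Ng_{T_j}\Big\|_{W^s_r}\les N^{1/r}.
\end{equation}

\noindent\textbf{Step 1: $s>1/r$.} Suppose that $s=1/r$, so $r<\infty$. The function $N^{-1}\sum_{j\le N}g_{T_j}$ has values in $[0,1]$ and equals $1$ at $0$. Its support, and by \eqref{bub} its $W^s_r$ norm, can be made arbitrarily small. So any signs prescribed on a finite subset of $J_0$ are the values of some $G\in C_c^\infty(J_0)$ with $[G]\le2$.

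For $L$ large, take $N_1$ consecutive points $\lambda_j=2\pi j/L$ in $J_0$, and prescribe the Rudin--Shapiro signs $\epsilon_j$ there. Then $G(|D|)$ interchanges $h=\sum e^{i\lambda_jx_1}$ and $h'=\sum\epsilon_je^{i\lambda_jx_1}$. Since $\|h'\|_\infty\les N_1^{1/2}=\|h'\|_2$, we have $\|h'\|_v\sim N_1^{1/2}$ for every $v$. As $\gamma>0$, \eqref{per} gives $\|h\|_v\sim N_1^{1/2}$ for some $v\ne2$. This is false for the Dirichlet kernel as $N_1\to\infty$.

\medskip
\noindent\textbf{Step 2: $s>d\gamma$.} For general multipliers on $L^p(\RR^d)$, failure at this endpoint is due to Slav\'ikov\'a \cite{Sl}. We need a radial example that also works for $r=\infty$, and we build it from a Riesz product.

Suppose that $s=d\gamma$. For $b\in C_c^\infty(J_0)$ put $\tilde b(\lambda)=(2\lambda)^{-s}b(\lambda)$ and $G_{b,T}(\lambda)=T^{-s}\tilde b(\lambda)\cos(T\lambda^2)$. We claim that, as $T\to\infty$,
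\begin{gather}
\Lambda^sG_{b,T}(\lambda)=b(\lambda)\cos(T\lambda^2)+o(1),\label{as1}\\
K_{G_{b,T}}(x)=c_dT^{-s-d/2}\Big[\tilde b\Big(\frac{|x|}{2T}\Big)\cos\Big(\frac{|x|^2}{4T}-\frac{\pi d}4\Big)+o(1)\Big],\label{as2}
\end{gather}
uniformly in $\lambda\in\RR$ and $x\in\RR^d$. Formula \eqref{as2} is stationary phase for the quadratic phases $x\cdot\xi\pm T|\xi|^2$.

For \eqref{as1}, note that the Fourier transform of $\tilde be^{\pm iT\lambda^2}$ is rapidly decreasing in $T+|t|$ outside $T/2\le|t|\le5T$. So we may replace $T^{-s}\Lambda^s$ by $a_T(D/T)$. Here $a_T(t)$ is $(T^{-2}+t^2)^{s/2}$ times a fixed cutoff in $C_c^\infty(\RR\setminus\{0\})$, equal to $1$ for $1/2\le|t|\le5$. Then
\begin{align*}
e^{\mp iT\lambda^2}a_T(D/T)\big(\tilde be^{\pm iT\lambda^2}\big)
&=\int\check a_T(y)\,\tilde b(\lambda-y/T)\,e^{\mp2i\lambda y\pm iy^2/T}dy\\
&=(2\lambda)^s\tilde b(\lambda)+o(1),
\end{align*}
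which is \eqref{as1}.

The decay of the kernel of $\Lambda^s$ gives $[G]\les\|G\|_\infty+\|\Lambda^sG\|_\infty$ for $G\in C_c^\infty(J_0)$. By \eqref{as1} and \eqref{ker}, the kernels $K_{G_{b,T}}$ are thus bounded in $L^u$. By \eqref{as2} they tend to $0$ uniformly. Since $s+d/2=d/u$, \eqref{as2} also gives
\[
\liminf_{T\to\infty}\|K_{G_{b,T}}\|_u\ge c\|b\|_u,
\]
with $c>0$ independent of $b$.

Fix $N$ and a nonzero $b_0\in C_c^\infty(J_0)$. Let $R_0=1$, and for $j=1,\dots,N$ define
\[
b_j=iN^{-1/2}b_0R_{j-1},\qquad R_j=R_{j-1}\big(1+iN^{-1/2}\cos(T_j\lambda^2)\big).
\]
Then $1\le|R_j|\le e^{1/2}$ and $\sum_jb_j\cos(T_j\lambda^2)=b_0(R_N-1)$. The function $b_j$ depends only on $T_1,\dots,T_{j-1}$. So we can choose the $T_j$ successively so large that $G=\sum_jG_{b_j,T_j}$ satisfies, by \eqref{as1} and \eqref{BL},
\[
[G]\les1,\qquad\|K_G\|_u^u\gtrsim N\cdot N^{-u/2}.
\]
As $u<2$, this contradicts \eqref{ker} for large $N$.

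\medskip
\noindent\textbf{Step 3: the last condition.} For $r\ge2$ it follows from Step 2, so let $r<2$. Put $G_T=g_T(\cdot-1)$ for large $T$. The Fourier transform of the surface measure of the unit sphere equals
\[
c_d'|x|^{-(d-1)/2}\big[\cos(|x|-\vartheta_d)+O(|x|^{-1})\big],\qquad\vartheta_d=(d-1)\pi/4 .
\]
Since $g$ is even, polar coordinates give, for $|x|\sim T$,
\[
K_{G_T}(x)=c_d''\,T^{1/r-s-1}|x|^{-(d-1)/2}\big[\hat g(|x|/T)\cos(|x|-\vartheta_d)+O(T^{-1})\big].
\]
Integrating over an annulus $|x|\sim T$ on which $\hat g(|x|/T)\sim1$, we find
\[
\|K_{G_T}\|_u\gtrsim T^{d\gamma+1/r-1/2-s}.
\]
By Step 1, $\|G_T\|_\infty\to0$, so $[G_T]\les1$. Now \eqref{ker} forces $s\ge d\gamma+1/r-1/2$.

Suppose that equality holds. Then $\|K_{G_T}\|_u\sim1$, and $K_{G_T}\to0$ uniformly. By \eqref{BL} and \eqref{bub}, for rapidly increasing $T_j$ the function $G=\sum_{j\le N}G_{T_j}$ has $\|K_G\|_u\gtrsim N^{1/u}$ and $[G]\les N^{1/r}$. Hence $1/r\ge1/u=\gamma+1/2$. \qed

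\section{Applications}

We record the case $r=2$, $X=\dot F^0_{p,2}$, writing $H^p=\ell^p$ for $p>1$.

\begin{corollary}
Let $0<p<\infty$, $p\ne2$ and $\gamma=|1/p-1/2|$. Assume that $d\le2$ or $\gamma\ge\gamma_d$; this includes every $p\le1$ in every dimension.
\begin{enumerate}[\rm(a)]
\item The estimate $\|F(\sqrt\Delta)\|_{H^p(\ZZ^d)\to H^p(\ZZ^d)}\les\cN_{s,2}(F)$ holds if and only if $s>\max\{d\gamma,1/2\}$.
\item If $\delta>\max\{d\gamma-1/2,0\}$, the Bochner--Riesz means $(1-\Delta/R)_+^\delta$ are bounded on $H^p(\ZZ^d)$, uniformly in $R>0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from Theorems \ref{thmS} and \ref{thmN}. For (b), take $F(\lambda)=(1-\lambda^2/R)_+^\delta$. Then $\cN_{s,2}(F)$ is independent of $R$, and it is finite for $s<\delta+1/2$.
\end{proof}

On $H^p(\ZZ)$, $p\le1$, part (b) requires $\delta>1/p-1$, whereas \eqref{old} gives $\delta>1/p-3/4$. On $\ell^p(\ZZ^2)$, $4/3\le p\le4$, every $\delta>0$ is allowed, even at $R=4$, where the level curve of $\Omega$ is a square.

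\begin{remark}\label{remBR}
It is natural to expect that \eqref{H} holds for $s>s_c$ without the restriction \eqref{range}. We have not proved this. By \eqref{ker}, the case $r=2$, $\gamma=1/(2d)$ would imply that Bochner--Riesz means of every positive order are bounded on $L^{2d/(d+1)}(\RR^d)$. That is the Bochner--Riesz conjecture. A proof for $d=3$ has been announced in \cite{O}, and to our knowledge it is open for $d\ge4$. The lattice problem involves, in addition, level surfaces with indefinite or degenerate curvature.
\end{remark}

\end{document}
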